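\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\oc}{oc}
\DeclareMathOperator{\CD}{CD}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\perm}{perm}
\newcommand{\GapP}{\mathsf{GapP}}
\newcommand{\SharpP}{\#\mathsf{P}}
\newcommand{\SPP}{\mathsf{SPP}}
\newcommand{\PP}{\mathsf{PP}}
\newcommand{\ModP}{\mathsf{Mod}_p\mathsf{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}

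\title{Modular $q$-weight multiplicities and Littlewood--Richardson coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lusztig $q$-weight multiplicities have analogues in characteristic $p$, again with nonnegative coefficients. We ask whether these admit a formula like the charge and energy formulas of characteristic zero. For every odd prime $p$, we exhibit one explicit sequence of irreducible modules whose characters decide whether $p$ divides any given Littlewood--Richardson coefficient. We also show that every permanent is congruent modulo $p$ to a Littlewood--Richardson coefficient indexed by partitions of polynomial size. Consequently, unless $\ModP=\SPP$, there is no combinatorial formula, even with signs, for the modular $q$-weight multiplicities of any classical type, for the weight multiplicities of irreducible modular representations, or for the decomposition numbers of symmetric groups. A formula valid for all $p$ would collapse the counting hierarchy.
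\end{abstract}

\maketitle

\section{Introduction}

The \emph{Kostka--Foulkes polynomial} $K_{\lambda,\mu}(q)$ is a $q$-analogue of the dimension of a weight space in an irreducible $GL_n(\mathbb{C})$-module. Lascoux and Sch\"utzenberger \cite{LS78} wrote it as a sum over semistandard tableaux:
\begin{equation}\label{eq: charge}
K_{\lambda,\mu}(q)=\sum_{T\in \mathrm{SSYT}(\lambda,\mu)}q^{\mathrm{charge}(T)}.
\end{equation}
For a reductive group $G$ with Weyl group $W$ and positive roots $R^+$, the same role is played by the \emph{Lusztig $q$-weight multiplicity} \cite{Lus83}
\begin{equation}\label{eq: lusztig}
\KL^{G}_{\lambda,\mu}(q)=\sum_{w\in W}(-1)^{w}\,[e^{w(\lambda+\rho)-(\mu+\rho)}]\prod_{\alpha\in R^+}\frac{1}{1-qe^{\alpha}}.
\end{equation}
Nakayashiki and Yamada \cite{NY97} identified charge with the energy function on Kirillov--Reshetikhin crystals. Choi, Kim and Lee \cite{CKL24} used energy to extend \eqref{eq: charge} to type $C$ and to the spin weights of type $B$. Gerber, Ion, Lecouvey and Lenart \cite{GILL26} then obtained energy formulas in all classical types, in some cases with unequal parameters.

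Over a field of characteristic $p$ the corresponding problem is open already at $q=1$. Let $L(\lambda)$, $\nabla(\lambda)$ and $T(\lambda)$ be the irreducible, induced and indecomposable tilting $G$-modules of highest weight $\lambda$. We define the \emph{modular $q$-weight multiplicity} by
\begin{equation}\label{eq: modular}
{}^{p}\!\KL^{G}_{\lambda,\mu}(q)=\sum_{\nu}\bigl(T(\lambda):\nabla(\nu)\bigr)\KL^{G}_{\nu,\mu}(q).
\end{equation}
It has nonnegative coefficients, it equals $\dim T(\lambda)_\mu$ at $q=1$, and it reduces to \eqref{eq: lusztig} when $p$ is large. For good $p$ it records the stalks of parity sheaves on the affine Grassmannian, just as \eqref{eq: lusztig} records those of intersection cohomology sheaves \cite{JMW16,MR18}. In type $A$ these polynomials determine the irreducible modular characters and the decomposition numbers of symmetric groups.

The multiplicities in \eqref{eq: modular} are given by $p$-Kazhdan--Lusztig polynomials \cite{EL17,RW22}. Those are computed from ranks of large matrices, so this answer is not a combinatorial formula. Williamson \cite{Wil17a} disproved James's conjecture and the expected bounds in Lusztig's conjecture. His work refutes particular formulas but leaves room for others.

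In this paper, we rule out all such formulas for every odd prime $p$, under a hypothesis from complexity theory. We first give an unconditional identity (Theorem \ref{thm: identity}). It sums Schur coefficients of one explicit irreducible character over a set of colored diagrams. The sum is $0$ if $p$ divides a prescribed Littlewood--Richardson coefficient, and $1$ otherwise. We deduce that a signed combinatorial formula for any of the modular quantities in Table \ref{table: summary} would imply $\ModP=\SPP$, and that a formula valid for all $p$ would collapse the counting hierarchy (Theorem \ref{thm: main}). In particular, \eqref{eq: charge} has no modular analogue, however complicated the statistic is allowed to be (Corollary \ref{cor: charge}). The prime $2$ is not covered.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
Quantity & Characteristic $0$ & Odd characteristic $p$\\\hline
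$q$-weight multiplicities, types $A,C$ & positive formula & no signed formula\\\hline
$q$-weight multiplicities, types $B,D$ & \eqref{eq: lusztig}; see also \cite{CKL24,GILL26} & no signed formula\\\hline
Weight multiplicities of $L(\lambda)$ & positive formula & no signed formula\\\hline
Kazhdan--Lusztig polynomials of $\mathfrak{S}_n$ & signed formula \cite{Bre98} & no signed formula\\\hline
Decomposition numbers of $\mathfrak{S}_n$ & identity matrix & no signed formula\\\hline
\end{tabular}
\caption{The last column is Theorem \ref{thm: main}, assuming $\ModP\neq\SPP$.}
\label{table: summary}
\end{table}

Three ideas are borrowed. The use of complexity classes to exclude combinatorial formulas follows Pak and Ikenmeyer--Pak--Panova \cite{Pak22,IPP24}. Realizing a number from Schubert calculus as a $1\times1$ intersection form is due to Williamson \cite{Wil17a,Wil17b}. Passing from finite flag varieties to weights near the Steinberg weight is due to Soergel \cite{Soe00}. Williamson works with complete flags, which reach the algebraic group only when $p$ is at least the Coxeter number. Our construction needs only two-step flags, so $p$ can stay fixed while the rank grows. The other new ingredient is a congruence between permanents and Littlewood--Richardson coefficients (Proposition \ref{prop: permanent}).

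\subsection{Organization}
Section \ref{sec: prelim} collects the results we quote. Section \ref{sec: objects} introduces colored diagrams and realizes them as torus fixed points. Section \ref{sec: identity} proves the character identity, and Section \ref{sec: main} derives the results in Table \ref{table: summary}. Section \ref{sec: future} lists open problems. Appendix \ref{app} proves Lemma \ref{lem: steinberg}, which is used in Sections \ref{sec: identity} and \ref{sec: main}.

\section{Preliminaries}\label{sec: prelim}

\subsection{Partitions and orthogonal complements}
We write $\lambda^t$ for the conjugate of $\lambda$, and $c^{\theta}_{\kappa,\nu}=[s_\theta](s_\kappa s_\nu)=[s_\nu]s_{\theta/\kappa}$ for a Littlewood--Richardson coefficient. From now on $\rho=(n-1,\dots,1,0)$, with $n$ clear from the context. A symmetric polynomial $g$ in $n$ variables satisfies
\begin{equation}\label{eq: weyl}
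[s_\lambda]\,g=[x^{\lambda}]\;g\prod_{i<j}(1-x_j/x_i)=\sum_{\sigma\in\mathfrak{S}_n}(-1)^{\sigma}\,[x^{\lambda+\rho-\sigma\rho}]\,g .
\end{equation}

For $\pi\subseteq(a^a)$ we put $\oc(\pi,a)=(a-\pi_a,\dots,a-\pi_1)$, as in \cite{CKL24}. Let $X_\pi\subseteq\Gr(a,2a)$ be the Schubert variety of dimension $|\pi|$ indexed by $\pi$. If $\kappa,\nu,\theta\subseteq(a^a)$ and $|\kappa|+|\nu|=|\theta|$, then
\begin{equation}\label{eq: schubert}
c^{\theta}_{\kappa,\nu}=\int_{\Gr(a,2a)}[X_{\oc(\kappa,a)}]\,[X_{\oc(\nu,a)}]\,[X_\theta].
\end{equation}

\subsection{Modular representations}
Let $\Bbbk$ be an algebraically closed field of characteristic $p$. The \emph{classical series} are $GL_n$, $SO_{2n+1}$, $Sp_{2n}$ and $SO_{2n}$ over $\Bbbk$. For partitions $\lambda,\mu$ of the same size $r$, we use the following facts; see \cite{Don93}, \cite[Chapter 4]{Don98} and \cite[II.2.11 and Chapter II.E]{Jan03}.
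\begin{enumerate}
\item[(M1)] If $\lambda,\mu$ have at most $n$ parts, then $\dim L(\lambda)_\mu$ and $\dim T(\lambda)_\mu$ are the same for $SO_{2n+1}$, $Sp_{2n}$ and $SO_{2n}$ as for their Levi subgroup $GL_n$. For $GL_n$, the number $t_{\lambda,\mu}=(T(\lambda):\nabla(\mu))$ does not depend on such $n$.
\item[(M2)] For $GL_n$ with $n\geq r$, we have $t_{\lambda,\mu}=[\nabla(\mu^t):L(\lambda^t)]$.
\item[(M3)] If $\lambda$ is $p$-regular, then $t_{\lambda,\mu}$ is the decomposition number $[S^\mu:D^\lambda]$ of $\mathfrak{S}_r$.
\end{enumerate}
The matrix $(t_{\lambda,\mu})$ is unitriangular for the dominance order.

\subsection{Parity complexes}\label{sub: parity}
Varieties are complex and sheaves have coefficients in $\Bbbk$. Consider a finite or affine partial flag variety, stratified by Bruhat cells. A constructible complex is \emph{even} if its stalks and costalks vanish in odd degrees. A \emph{parity complex} is a direct sum of shifts of even complexes. We use the following facts from \cite{JMW14}; for (P3) see \cite[Section 3]{ACR18}.
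\begin{enumerate}
\item[(P1)] Each cell $w$ carries an indecomposable parity complex $\cE_w$, supported on its closure and of rank one on the cell. Every parity complex is a direct sum of shifts of the $\cE_w$, with unique multiplicities.
\item[(P2)] The restriction of $\cE_w$ to an open union of cells in its support is indecomposable or zero.
\item[(P3)] The pullback of $\cE_w$ to the complete flag variety is indecomposable.
\item[(P4)] If $i$ is the inclusion of a closed cell that is a point, then the number of shifted skyscraper summands of a parity complex $\cF$ at that point is the rank of $H^*(i^!\cF)\to H^*(i^*\cF)$.
\end{enumerate}
On a complete flag variety, the total dimension of the stalk of $\cE_w$ on the cell $y$ is the value ${}^ph_{y,w}(1)$ of the $p$-Kazhdan--Lusztig polynomial.

\subsection{Combinatorial formulas}\label{sub: complexity}
Ranks, weights and primes are written in unary, so the size of a partition as an input is its number of cells.

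\begin{definition}
A function $g$ has a \emph{signed combinatorial formula}, written $g\in\GapP$, if
\[
g(x)=\sum_{b\in\mathcal{B}(x)}\operatorname{sign}(x,b),
\]
where $\mathcal{B}(x)$ is a set of strings of length polynomial in $|x|$, and both membership in $\mathcal{B}(x)$ and $\operatorname{sign}(x,b)=\pm1$ are computable in polynomial time. If all signs can be taken to be $+1$, we write $g\in\SharpP$.
\end{definition}

For instance, \eqref{eq: lusztig} is a signed combinatorial formula for each coefficient of $\KL^G_{\lambda,\mu}(q)$. The class $\GapP$ is closed under negation, uniform sums over exponentially many strings, and uniform products of polynomially many factors \cite{FFK94}.

A language lies in $\ModP$ if it has the form $\{x: p\nmid g(x)\}$ with $g\in\SharpP$. It lies in $\SPP$ if its characteristic function is in $\GapP$. By \cite{FFK94},
\begin{equation}\label{eq: low}
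\SPP\subseteq\PP\cap\mathsf{Mod}_\ell\mathsf{P}\ \text{ for every prime }\ell,\qquad \mathsf{P}^{\SPP}=\SPP,\qquad \PP^{\SPP}=\PP .
\end{equation}
The equality $\ModP=\SPP$ is believed to be false. It would reduce counting modulo $p$ to counting modulo any other prime. By \cite{TO92}, it would also put the polynomial hierarchy inside $\PP$. The \emph{counting hierarchy} is the union of $\PP,\PP^{\PP},\PP^{\PP^{\PP}},\dots$, and it is believed not to collapse.

We use Valiant's theorem in the following form.

\begin{thm}[\cite{Val79}]\label{thm: valiant}
For every $g\in\SharpP$, one can compute from $x$, in polynomial time, an integer $e\geq0$ and a square matrix $A$ with entries in $\{-1,0,1,2,3\}$ such that $\perm A=4^e g(x)$.
\end{thm}

\section{Combinatorial objects and embedding into flag varieties}\label{sec: objects}

In this section, we define colored diagrams and show that they count the stalks of a parity complex (Lemma \ref{lem: stalks}). We then determine the skyscraper summands of that complex (Proposition \ref{prop: skyscraper}).

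Fix $a\geq1$ and put $N=6a$. Let $\cW_a$ be the set of words $u=u_1\cdots u_N$ in which each of the letters $0,1,2$ occurs $2a$ times. Let $o\in\cW_a$ be the weakly increasing word.

Attach the transposition $(a-i+j,\ a-i+j+1)\in\mathfrak{S}_{2a}$ to the cell in row $i$ and column $j$ of a partition $\pi\subseteq(a^a)$. For a set $D$ of cells of $\pi$, apply the transpositions of $D$ successively to $\{1,\dots,a\}$, reading rows from top to bottom and each row from left to right. Call the resulting subset $J(D)$.

\begin{definition}\label{def: cd}
Let $\pi^1,\pi^2,\pi^3\subseteq(a^a)$. A \emph{colored diagram} of shape $(\pi^1,\pi^2,\pi^3)$ is a tuple $C=(D_1,D_2,D_3,u)$, where $D_i$ is a set of cells of $\pi^i$ and $u\in\cW_a$, such that for $1\leq i\leq3$ and $1\leq j\leq 2a$:
\begin{itemize}
\item $u_{2a(i-1)+j}\in\{i-2,\,i-1\}$ if $j\in J(D_i)$,
\item $u_{2a(i-1)+j}\in\{i-1,\,i\}$ if $j\notin J(D_i)$.
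\end{itemize}
We write $u(C)=u$, and denote the set of colored diagrams by $\CD(\pi^1,\pi^2,\pi^3)$.
\end{definition}

\begin{example}\label{ex: cd}
For $a=1$, the set $\CD((1),\emptyset,(1))$ has $16$ elements. Their words, with multiplicity, are the concatenations of one of $001,001,010,100$ with one of $122,122,212,221$.
\end{example}

Write $\mathbb{C}^N=V_1\oplus V_2\oplus V_3$, where $V_i$ is spanned by the $i$-th block of $2a$ standard basis vectors. Let $B\subset GL_N(\mathbb{C})$ be the upper triangular group and $H$ the diagonal torus. Consider the two-step flag variety
\[
\cX=\{U_1\subset U_2\subset\mathbb{C}^N:\ \dim U_1=2a,\ \dim U_2=4a\},\qquad \dim\cX=12a^2.
\]
We identify $u\in\cW_a$ with the $H$-fixed flag $U_k=\operatorname{span}\{e_j:u_j<k\}$, and denote its Bruhat cell by $\Omega_u$. The cell $\Omega_o$ is the single point $(V_1,V_1\oplus V_2)$.

The transpositions attached to $\pi^i$ form a reduced word for a Grassmannian permutation. Let $Y_i\to X_{\pi^i}\subseteq\Gr(a,V_i)$ be the corresponding Bott--Samelson resolution. Its $H$-fixed points correspond to the sets $D$ of cells of $\pi^i$, and $D$ maps to the coordinate subspace indexed by $J(D)$. A point $y$ of $Y=Y_1\times Y_2\times Y_3$ gives subspaces $S_i\subset V_i$, and hence a flag
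\[
F_1=S_1\ \subset\ F_2=V_1\oplus S_2\ \subset\ F_3=V_1\oplus V_2\oplus S_3 .
\]
The group $B$ acts on $Y$ through its three diagonal blocks, and $y\mapsto(F_1,F_2,F_3)$ is $B$-equivariant. Define
\[
Z=\{(y,U_1,U_2)\in Y\times\cX:\ F_1\subset U_1\subset F_2\subset U_2\subset F_3\}.
\]
This is a bundle over $Y$ with fiber $\Gr(a,2a)^2$, so it is smooth and projective. Let $f:Z\to\cX$ be the $B$-equivariant projection, and put $\cF=Rf_*\Bbbk_Z$.

\begin{lem}\label{lem: stalks}
The complex $\cF$ is even. The total dimension of its stalk at $u$ is the number of $C\in\CD(\pi^1,\pi^2,\pi^3)$ with $u(C)=u$.
\end{lem}

\begin{proof}
For coordinate subspaces, the inclusions defining $Z$ are exactly the conditions of Definition \ref{def: cd}. Thus $Z^H=\CD(\pi^1,\pi^2,\pi^3)$ and $f(C)=u(C)$.

Choose a generic dominant cocharacter of $H$. Its attracting cells in $\cX$ are the $\Omega_u$, and its attracting cells in $Z$ form an affine paving. By equivariance, $f^{-1}(\Omega_u)$ is the union of the cells of those $C$ with $u(C)=u$. Its compactly supported cohomology is therefore even, with one basis element for each such $C$.

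A unipotent subgroup of $B$ acts simply transitively on $\Omega_u$, so $f^{-1}(\Omega_u)\cong\Omega_u\times f^{-1}(u)$. This gives the statement about stalks. Since $Z$ is smooth and $f$ is proper, $\cF$ is self-dual up to an even shift. Hence its costalks are even as well.
\end{proof}

\begin{proposition}\label{prop: skyscraper}
Let $\kappa,\nu,\theta\subseteq(a^a)$ satisfy $|\kappa|+|\nu|=|\theta|$, and take $(\pi^1,\pi^2,\pi^3)=(\oc(\kappa,a),\oc(\nu,a),\theta)$. The number of summands of $\cF$ that are shifts of $\cE_o$ is $1$ if $p\nmid c^{\theta}_{\kappa,\nu}$, and $0$ otherwise.
\end{proposition}

\begin{proof}
The flag $o$ satisfies the defining inclusions for every $y$. Hence $f^{-1}(o)$ is a section of $Z\to Y$, which we identify with $Y$. Its dimension is $(a^2-|\kappa|)+(a^2-|\nu|)+|\theta|=2a^2$. Its normal bundle is the vertical tangent bundle
\[
\mathcal{N}=\Hom(V_1/S_1,\,S_2)\oplus\Hom(V_2/S_2,\,S_3),
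\]
which also has rank $2a^2$.

The complex $\cE_o$ is a skyscraper. By (P4) and proper base change, the required number is the rank of $H^*_Y(Z;\Bbbk)\to H^*(Y;\Bbbk)$. Under the Thom isomorphism, this map is multiplication by the Euler class $e(\mathcal{N})$ on $H^*(Y;\Bbbk)$. This class has top degree and $Y$ is connected. So the rank is $1$ if $\int_Ye(\mathcal{N})$ is nonzero in $\Bbbk$, and $0$ otherwise.

Identify each $V_i$ with $\mathbb{C}^{2a}$. Then $\mathcal{N}$ is pulled back from $\Gr(a,2a)^3$. There the dual bundle $\Hom(S_2,V_1/S_1)\oplus\Hom(S_3,V_2/S_2)$ has a tautological section, which vanishes transversally on $\{S_1=S_2=S_3\}$. The rank is even, so dualizing does not change the Euler class. By the projection formula and \eqref{eq: schubert},
\[
\int_Ye(\mathcal{N})=\int_{\Gr(a,2a)}[X_{\pi^1}][X_{\pi^2}][X_{\pi^3}]=c^{\theta}_{\kappa,\nu}.\qedhere
\]
\end{proof}

\section{Modular characters and Littlewood--Richardson coefficients}\label{sec: identity}

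In this section, we state and prove the character identity. From here on $p$ is odd. For $u\in\cW_a$, put
\[
\lambda(u)=(p-1)(N-1,\dots,1,0)+(u_1,\dots,u_N),\qquad \xi_a=\lambda(o)^t .
\]
Consecutive entries of $\lambda(u)$ differ by $p-1+u_j-u_{j+1}\geq0$. This difference vanishes only when $p=3$ and $u_ju_{j+1}=02$, which cannot happen twice in a row. Thus $\lambda(u)$ is a $p$-regular partition of $R=(p-1)\binom N2+N$. We regard $L(\xi_a)$ as a module for $GL_R(\Bbbk)$.

\begin{thm}\label{thm: identity}
For all $\kappa,\nu,\theta\subseteq(a^a)$ with $|\kappa|+|\nu|=|\theta|$, we have
\begin{equation}\label{eq: identity}
\sum_{C\in\CD(\oc(\kappa,a),\,\oc(\nu,a),\,\theta)}[s_{\lambda(u(C))^t}]\,\ch L(\xi_a)=
\begin{cases}
1&\text{if }p\nmid c^{\theta}_{\kappa,\nu},\\
0&\text{if }p\mid c^{\theta}_{\kappa,\nu}.
\end{cases}
\end{equation}
\end{thm}

\begin{rmk}
The module $L(\xi_a)$ depends only on $p$ and $a$. One character therefore answers the divisibility question for every triple of partitions in the $a\times a$ square.
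\end{rmk}

\begin{example}
Take $\kappa=\nu=(2k,k)$, $\theta=(3k,2k,k)$ and $a\geq 3k$. Then $c^{\theta}_{\kappa,\nu}=k+1$, so the sum \eqref{eq: identity} vanishes exactly when $k\equiv-1\pmod p$.
\end{example}

For $u,w\in\cW_a$, let $d_{w,u}$ be the total dimension of the stalk at $u$ of the complex $\cE_w$ on $\cX$. The matrix $d=(d_{w,u})$ is unitriangular for the closure order on cells. The next lemma connects it with representations. It is a consequence of the tilting character formula of \cite{RW22}, and we derive it in Appendix \ref{app}.

\begin{lem}\label{lem: steinberg}
\leavevmode
\begin{enumerate}
\item For $u,w\in\cW_a$, we have $t_{\lambda(w),\lambda(u)}=d_{w,u}$.
\item Let $\mu^0,\dots,\mu^k$ be partitions of $R$ with at most $N$ parts such that $t_{\mu^{i-1},\mu^i}\neq0$ for all $i$. If $\mu^0$ and $\mu^k$ lie in $\lambda(\cW_a)$, then so does every $\mu^i$.
\end{enumerate}
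\end{lem}

\begin{proof}[Proof of Theorem \ref{thm: identity}]
Let $t=(t_{\lambda,\mu})$, indexed by all partitions of $R$. By (M2), we have $s_{\mu^t}=\sum_\lambda t_{\lambda,\mu}\ch L(\lambda^t)$. Inverting gives
\[
[s_{\lambda(u)^t}]\ch L(\xi_a)=(t^{-1})_{\lambda(u),\lambda(o)}=\sum(-1)^k\,t_{\mu^0,\mu^1}\cdots t_{\mu^{k-1},\mu^k},
\]
where the sum runs over chains $\lambda(u)=\mu^0>\dots>\mu^k=\lambda(o)$ in dominance order. Each $\mu^i$ dominates $\lambda(o)$, so it has at most $N$ parts. Lemma \ref{lem: steinberg} now gives
\begin{equation}\label{eq: chains}
[s_{\lambda(u)^t}]\ch L(\xi_a)=(d^{-1})_{u,o}=\sum_{k=0}^{12a^2}(-1)^k\sum_{\substack{u=u^0,\dots,u^k=o\\ u^{i-1}\neq u^i}}d_{u^0,u^1}\cdots d_{u^{k-1},u^k},
\end{equation}
where the $u^i$ lie in $\cW_a$. The bound on $k$ holds because the dimensions of the cells strictly decrease along any nonzero term.

Let $\cF$ be as in Proposition \ref{prop: skyscraper}. By Lemma \ref{lem: stalks} and (P1), it is a sum of shifts of the $\cE_w$, say with total multiplicities $n_w$. Comparing stalks, we get
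\[
|\{C:u(C)=u\}|=\sum_wn_w\,d_{w,u}.
\]
Multiply by $(d^{-1})_{u,o}$ and sum over $u$. By \eqref{eq: chains}, the left-hand side of \eqref{eq: identity} equals $n_o$. Proposition \ref{prop: skyscraper} completes the proof.
\end{proof}

\section{Modular $q$-weight multiplicities}\label{sec: main}

In this section, we prove the results in Table \ref{table: summary}.

\begin{thm}\label{thm: main}
Let $p$ be an odd prime. If any one of the following functions has a signed combinatorial formula, then $\ModP=\SPP$:
\begin{enumerate}
\item $(a,\mu)\mapsto\dim L(\xi_a)_\mu$;
\item $(n,\lambda,\mu)\mapsto\dim L(\lambda)_\mu$, for one of the four classical series;
\item $(n,\lambda,\mu)\mapsto\dim T(\lambda)_\mu={}^{p}\!\KL^G_{\lambda,\mu}(1)$, for one of the four classical series;
\item $(\lambda,\mu)\mapsto[S^\mu:D^\lambda]$, for the symmetric groups;
\item $(y,w)\mapsto{}^ph_{y,w}(1)$, for the symmetric groups.
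\end{enumerate}
If one of them has a signed combinatorial formula with $p$ as part of the input, then the counting hierarchy collapses to $\SPP$.
\end{thm}

\begin{corollary}\label{cor: charge}
Let $p$ be odd and assume $\ModP\neq\SPP$. In none of the classical series is there a formula
\[
{}^{p}\!\KL^G_{\lambda,\mu}(q)=\sum_{b\in\mathcal{B}(n,\lambda,\mu)}\pm\, q^{\mathrm{stat}(b)},
\]
valid in all ranks, in which the objects $b$ have polynomial size and both membership and signs are computable in polynomial time. No assumption is made on the statistic.
\end{corollary}

\begin{proof}
Set $q=1$ and apply Theorem \ref{thm: main}(3).
\end{proof}

To prove Theorem \ref{thm: main}, we show that the divisibility question in Theorem \ref{thm: identity} is as hard as any counting problem modulo $p$. Narayanan \cite{Nar06} proved that Littlewood--Richardson coefficients are $\SharpP$-complete for partitions written in binary. That does not suffice here, since the rank of our group grows with the number of cells.

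\subsection{Permanents as Littlewood--Richardson coefficients}

\begin{proposition}\label{prop: permanent}
Given $p$ and an $n\times n$ matrix $A$ of integers modulo $p$, one can construct, in time polynomial in $n$ and $p$, partitions $\kappa,\nu,\theta$ with $|\kappa|+|\nu|=|\theta|$ bounded by a polynomial in $n$ and $p$, such that
\[
c^{\theta}_{\kappa,\nu}\equiv\perm A\pmod p .
\]
\end{proposition}

\begin{proof}
Put $r=2n$ and $\beta=(1^n,(-1)^n)$. In the basis of simple roots of $GL_r$, every coefficient of $\beta$ lies between $0$ and $n$.

For a possibly empty interval $I\subseteq\{1,\dots,r\}$, define a partition $\lambda^I$ by $\lambda^I_r=0$ and
\[
\lambda^I_i-\lambda^I_{i+1}=\begin{cases}0&\text{if }i,i+1\in I,\\ n&\text{otherwise.}\end{cases}
\]
The irreducible $GL_r(\mathbb{C})$-module of highest weight $\lambda^I$ is a quotient of $U(\mathfrak{n}^-)$. The defining left ideal is generated by $f_i$ for $i,i+1\in I$, and by $f_i^{n+1}$ for the other $i$. The latter generators do not affect the weights $\lambda^I-\gamma$ with $0\leq\gamma\leq\beta$ in the root order. In those weights, therefore,
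\begin{equation}\label{eq: verma}
s_{\lambda^I}(x_1,\dots,x_r)\quad\text{agrees with}\quad x^{\lambda^I}\prod_{i<j,\ \{i,j\}\not\subseteq I}\frac1{1-x_j/x_i}.
\end{equation}

For $1\leq i<j\leq r$, set $b_{ij}=A_{i,j-n}$ if $i\leq n<j$, and $b_{ij}=0$ otherwise. For the intervals with $|I|\geq2$, choose $k_I\in\{0,\dots,p-1\}$ so that
\[
\sum_{I\supseteq\{i,j\}}k_I\equiv-b_{ij}\pmod p\qquad\text{for all }i<j.
\]
This system is unitriangular: the congruence for $(i,j)$ determines $k_{[i,j]}$ from the values on longer intervals. Put $k_I=0$ for singletons. Finally, choose $k_\emptyset\in\{2,\dots,p+1\}$ so that $k=\sum_Ik_I$ is congruent to $1$ modulo $p$. The integers
\[
m_{ij}=k-1-\sum_{I\supseteq\{i,j\}}k_I
\]
then satisfy $m_{ij}\geq1$ and $m_{ij}\equiv b_{ij}\pmod p$.

Let $\theta/\kappa$ be the skew shape formed by placing $k_I$ copies of each $\lambda^I$ corner to corner, so that $s_{\theta/\kappa}=\prod_Is_{\lambda^I}^{k_I}$. Put $\nu=\sum_Ik_I\lambda^I-\beta$. This is a partition because $k_\emptyset\geq2$. We have $k\leq p\binom r2+p+1$, and $\theta$ has at most $kr$ rows and $knr$ columns. So all three partitions have polynomial size.

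By \eqref{eq: weyl} and \eqref{eq: verma},
\begin{equation}\label{eq: flows}
c^{\theta}_{\kappa,\nu}=[x^{-\beta}]\prod_{i<j}(1-x_j/x_i)^{-m_{ij}}=\sum_\phi\ \prod_{i<j}\binom{m_{ij}+\phi_{ij}-1}{\phi_{ij}}.
\end{equation}
Here $\phi$ runs over the nonnegative integer flows on the edges $i\to j$, for $i<j$, with net outflow $\beta_i$ at each vertex $i$.

Suppose that $\phi_{ij}>0$ for some $i<j\leq n$, and take $i$ minimal. No flow enters $i$, so $\phi_{ij}=1$. The term of $\phi$ in \eqref{eq: flows} then contains the factor $m_{ij}\equiv0$. The same argument applies if $\phi_{ij}>0$ for some $n<i<j$, on taking $j$ maximal.

Each remaining flow sends one unit from $i$ to $n+\sigma(i)$ for every $i\leq n$, where $\sigma\in\mathfrak{S}_n$. Its term is $\prod_im_{i,n+\sigma(i)}\equiv\prod_iA_{i,\sigma(i)}$. Summing over $\sigma$ proves the congruence.
\end{proof}

\begin{example}
For $n=1$, we have $\lambda^{\emptyset}=(1)$ and $\lambda^{\{1,2\}}=\emptyset$. The construction chooses $k_\emptyset\equiv A_{11}+1$, and the coefficient is $[s_{(k_\emptyset-1,1)}]\,s_{(1)}^{k_\emptyset}=k_\emptyset-1$.
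\end{example}

\subsection{Proof of Theorem \ref{thm: main}}
We first show that each of the five hypotheses puts the function
\[
E(a,u)=[s_{\lambda(u)^t}]\ch L(\xi_a)\qquad(u\in\cW_a)
\]
in $\GapP$.

In case (1), formula \eqref{eq: weyl} writes $E(a,u)$ as a signed sum of weight multiplicities of $L(\xi_a)$. The sum is indexed by $\mathfrak{S}_R$, and $R$ is polynomial in $a$ and $p$. Case (2) reduces to case (1) by (M1).

In the other three cases, it suffices by \eqref{eq: chains} to show that $(w,u)\mapsto d_{w,u}$ is in $\GapP$. In case (3), Lemma \ref{lem: steinberg}(1) and \eqref{eq: weyl} write $d_{w,u}$ as a signed sum of weight multiplicities of the $GL_N$-module $T(\lambda(w))$, and (M1) applies. In case (4), we have $d_{w,u}=[S^{\lambda(u)}:D^{\lambda(w)}]$ by Lemma \ref{lem: steinberg}(1) and (M3). In case (5), (P3) shows that $d_{w,u}$ is a $p$-Kazhdan--Lusztig value of $\mathfrak{S}_N$, indexed by the longest permutations carrying $o$ to $u$ and to $w$.

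Colored diagrams have polynomial size and are recognized in polynomial time. Hence Theorem \ref{thm: identity} shows that the characteristic function of
\begin{equation}\label{eq: language}
\{(\kappa,\nu,\theta):\ p\nmid c^{\theta}_{\kappa,\nu}\}
\end{equation}
is in $\GapP$. Let $g\in\SharpP$. Theorem \ref{thm: valiant} and Proposition \ref{prop: permanent} produce from $x$, in polynomial time, a triple with $c^{\theta}_{\kappa,\nu}\equiv4^eg(x)\pmod p$. Since $p$ is odd, this triple lies in \eqref{eq: language} if and only if $p\nmid g(x)$. Thus $\ModP\subseteq\SPP$, and equality follows from \eqref{eq: low}.

Now suppose that the hypothesis holds with $p$ as part of the input. All the constructions above take time polynomial in $p$. So for each $g\in\SharpP$, the language
\[
\{(x,j,p):\ p\text{ is an odd prime},\ 0\leq j<p,\ p\nmid g(x)+j\}
\]
lies in $\SPP$. With this language as an oracle, we can find $g(x)$ modulo any odd prime of polynomial size. We have $g(x)<2^s$ for some $s$ polynomial in $|x|$, so the residues modulo the first $s$ odd primes determine $g(x)$. It follows that $\PP\subseteq\mathsf{P}^{\SPP}=\SPP$. By \eqref{eq: low}, we get $\PP^{\PP}=\PP^{\SPP}=\PP=\SPP$. By induction, every level of the counting hierarchy equals $\SPP$. \qed

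\section{Concluding remarks and future directions}\label{sec: future}

\begin{itemize}
\item The case $p=2$ remains open. Section \ref{sec: objects} is valid for every prime, but the proof of Lemma \ref{lem: steinberg} needs the letters $0,1,2$ to be distinct modulo $p$. One would also have to replace the permanent, which is easy to compute modulo $2$.

\item With rational coefficients, the proof of Proposition \ref{prop: skyscraper} detects only whether $c^{\theta}_{\kappa,\nu}$ vanishes. By saturation \cite{KT99}, that is a linear programming problem. So our argument gives no obstruction to positive formulas in characteristic zero, including those sought in \cite{CKL24}.

\item Theorem \ref{thm: main} concerns formulas valid in all ranks. It says nothing about a fixed group, nor about special families of highest weights that avoid the $\xi_a$. It would be useful to find large families for which \eqref{eq: modular} is still an energy sum.

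\item The number $\dim L(\lambda)_\mu$ is the rank modulo $p$ of an explicit matrix of exponential size. Is computing it $\mathsf{PSPACE}$-hard for a fixed prime $p$?
\end{itemize}

\appendix
\section{Proof of Lemma \ref{lem: steinberg}}\label{app}

Let $\widetilde W=\mathfrak{S}_N\ltimes pQ$, where $Q$ is the root lattice of $GL_N$. It acts on the shifted weights $\lambda+\rho$. Its simple reflections are those in the walls of the fundamental alcove $A_+$, on which $0<x_i-x_j<p$ for all $i<j$.

For an integral point $\eta\in\overline{A_+}$ with stabilizer $W_\eta$, let $\widetilde W^{\eta}$ be the set of $y\in\widetilde W$ that are minimal in $\mathfrak{S}_Ny$ and maximal in $yW_\eta$. The map $y\mapsto y\eta-\rho$ is a bijection from $\widetilde W^{\eta}$ onto a linkage class of dominant weights. The tilting character formula \cite[Theorem 8.9]{RW22} holds for every $p$. It states that for $y,w\in\widetilde W^\eta$,
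\begin{equation}\label{eq: RW}
\bigl(T(w\eta-\rho):\nabla(y\eta-\rho)\bigr)=\sum_{z\in\mathfrak{S}_N}(-1)^{\ell(z)}\;{}^ph_{zy,w}(1).
\end{equation}
In particular, the left-hand side vanishes unless $y\leq w$ in the Bruhat order.

We have $\lambda(u)+\rho=p\rho+u$. Consider the alcove
\[
A=p\rho+\{x:\ x_1<\dots<x_N<x_1+p\},
\]
and write $A=y_0A_+$. The stabilizer of $p\rho$ in $\widetilde W$ consists of the maps $p\rho+x\mapsto p\rho+vx$, where $v$ is a permutation. Conjugation by $y_0^{-1}$ identifies it, as a Coxeter group of type $A_{N-1}$, with a standard parabolic subgroup $W_I$.

Since $o_N-o_1=2<p$, the point $p\rho+o$ lies in $\overline A$, and every reflecting hyperplane through it also passes through $p\rho$. Put $\eta=y_0^{-1}(p\rho+o)$. Then $W_\eta\subseteq W_I$ is the stabilizer of the word $o$, and
\[
y_0v\eta-\rho=\lambda(vo)\qquad\text{for }v\in W_I .
\]

The alcoves $A$ and $A_+$ lie on the same side of each reflecting hyperplane through $p\rho$, so $y_0$ is minimal in $y_0W_I$. All alcoves containing $p\rho$ in their closure are dominant, so each $y_0v$ is minimal in $\mathfrak{S}_Ny_0v$. Together these facts give
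\begin{equation}\label{eq: lengths}
\ell(zy_0v)=\ell(z)+\ell(y_0)+\ell(v)\qquad(z\in\mathfrak{S}_N,\ v\in W_I).
\end{equation}
Let $v_u\in W_I$ be the longest element carrying $o$ to $u$. Then $y_0v_u$ is the element of $\widetilde W^\eta$ attached to $\lambda(u)$. These elements exhaust $\widetilde W^\eta\cap y_0W_I$.

(1) By \eqref{eq: lengths}, $zy_0$ is minimal in $zy_0W_I$. The projection to $\widetilde W/W_I$ preserves the Bruhat order. So $zy_0v_u\leq y_0v_w$ forces $zy_0\leq y_0$, and hence $z=1$. Formula \eqref{eq: RW} becomes
\[
t_{\lambda(w),\lambda(u)}={}^ph_{y_0v_u,\,y_0v_w}(1).
\]
In the affine flag variety, the cells indexed by $y_0W_I$ form the product of an affine space with the complete flag variety of $GL_N$, compatibly with the stratifications. This union meets the support of $\cE_{y_0v_w}$ in an open subset. By (P1) and (P2), the restriction of $\cE_{y_0v_w}$ to it is, up to shift, the pullback of $\cE_{v_w}$. Therefore ${}^ph_{y_0v_u,y_0v_w}(1)={}^ph_{v_u,v_w}(1)$. By (P3), this equals $d_{w,u}$.

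(2) By the linkage principle, $\mu^i=g_i\eta-\rho$ for some $g_i\in\widetilde W^\eta$. By \eqref{eq: RW}, we have $g_0\geq g_1\geq\dots\geq g_k$. The images of $g_0$ and $g_k$ in $\widetilde W/W_I$ both equal $y_0W_I$, so the same holds for every $g_i$. Hence each $\mu^i$ lies in $\lambda(\cW_a)$. \qed

\end{document}
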